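# Executable Event Structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the theory of executability from transition systems to event structures, in which the causal dependencies between actions are observable. We prove that every effective event structure is defined, modulo branching history-preserving bisimilarity, by a finite specification in the π-calculus with observable communication, and that one such specification is universal. Divergence cannot be avoided in this result. We then determine the power of the π-calculus itself. It defines all recursively enumerable prefix-closed pomset languages, and it implements an effective event structure without silent events exactly if all its conflicts are local. Finally, we prove that CCS defines all such pomset languages of dimension two, whereas no specification in CCS, CSP or ACP over a finite alphabet defines the partial order $\mathbb N^3$. Hence no translation of the π-calculus into these calculi preserves causality, whether or not it is compositional or computable.

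## 1 Introduction

The classical theory of computation has a finitely described model that computes every effective function, and a single machine in that model that simulates all others. Baeten, Luttik and van Tilburg [3] obtained a counterpart for behaviour. Modulo branching bisimilarity, their reactive Turing machines (RTMs) exhibit every effective transition system, there is a universal RTM, and every RTM has a finite specification in a calculus close to CCS.

A transition system, however, does not record which actions are independent. One consequence is that a parallel composition of RTMs is equivalent to a single RTM [3]. Another is that CCS, ACP and the π-calculus all define the same behaviours over a finite set of actions [2, 3, 8, 15]. These results rest on simulations with a central interpreter, which makes every action depend on all earlier ones.

Event structures [11, 20] are the standard model in which such dependencies count. It is natural to ask whether they have a finitely described universal model too, in the spirit of the Church's thesis for concurrency whose absence Abramsky points out [1]. The difficulty is that a simulator must prevent conflicting events from both occurring, while any component that learns of an event passes a dependency on it to everything it does afterwards. In this paper we show that a universal model exists, and we determine how the established calculi fall short of it.

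In Sect. 2 we introduce *mobile specifications*. They describe unbounded parallel compositions of components with bounded memory, the subject that [3], following Petri [14], proposes for further study. Syntactically they are π-calculus specifications in which a communication may be observable, as it may be in ACP.

In Sect. 3 we prove that every effective event structure is implemented by a finite mobile specification. Conflicts are resolved by an arbiter that hands out and withdraws permissions and never learns that one has been used. In Sect. 4 we derive a universal specification.

In Sect. 5 we consider the π-calculus proper. It is universal modulo pomset traces. Once moments of choice are taken into account, it implements precisely those conflicts that arise between events with the same causes.

In Sect. 6 we turn to calculi without name passing. We prove that they are universal for pomsets of dimension two and fail in dimension three. This separates the π-calculus from CCS, CSP and ACP without any assumption on the form of a translation. Sect. 7 discusses related work and open questions.

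## 2 Mobile Specifications

We fix a finite nonempty set $\mathcal A$ of actions and a silent action $\tau\notin\mathcal A$, and put $\mathcal A_\tau=\mathcal A\cup\{\tau\}$. In a partial order we write ${\downarrow}e=\{f\mid f\le e\}$, and we call $\mathrm{cs}(e)={\downarrow}e\setminus\{e\}$ the set of *causes* of $e$.

**Definition 2.1.** An *event structure* is a countable partial order $E$ of *events*, with a labelling $\lambda:E\to\mathcal A_\tau$ and a family of finite down-closed subsets called *configurations*. The empty set and all sets ${\downarrow}e$ must be configurations, and so must every down-closed subset of a configuration. It is *effective* if, with events coded as natural numbers, some algorithm enumerates its configurations, each with its order and labelling.

These are the prime event structures with general consistency of [20]. We say that a configuration $C$ *enables* $e$ if $e\notin C$ and $C\cup\{e\}$ is a configuration.

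A *mobile specification* is a finite set of equations
$$X(\vec x)=\sum_{i\in I}\alpha_i.(\nu\vec y_i)\big(X_{i1}(\vec z_{i1})\parallel\dots\parallel X_{ik_i}(\vec z_{ik_i})\big),\qquad \alpha::=a\ \mid\ x!\vec y\ \mid\ x?_a\vec y,$$
with $I$ finite and $a\in\mathcal A_\tau$, together with an initial identifier without parameters. Every name on the right is a parameter or is bound by an input or by $\nu$. The prefix $a$ is a local action, $x!\vec y$ sends names along $x$, and $x?_a\vec y$ receives names in a communication that is observed as $a$.

We write $x?\vec y$ for $x?_\tau\vec y$ and $0$ for the empty parallel composition. Nested prefixes abbreviate auxiliary equations. If all inputs have subscript $\tau$, we speak of a *π-specification*. This is the usual polyadic π-calculus with guarded choice [9].

**Causal semantics.** We use the standard unfolding, which generates *agents* and *events* inductively. Every agent has a state $X(\vec n)$, where $\vec n$ are actual names, and the summands of the corresponding equation.

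1. There is an initial agent, whose state is the initial identifier.
2. An agent together with a summand $a.P$ forms an event labelled $a$.
3. Two distinct agents together with summands $n!\vec m.P$ and $n?_a\vec y.Q$, where $\vec m$ and $\vec y$ have equal length, form an event labelled $a$.
4. An event *consumes* its one or two agents. It *produces* a new agent for each component of $P$ and, in the case of a communication, of $Q\{\vec m/\vec y\}$. Each $\nu$-bound variable receives a name specific to that event and binder.

The order is the reflexive-transitive closure of the relation that holds from $e$ to $f$ if $f$ consumes an agent produced by $e$. A configuration is a finite down-closed set of events in which no agent is consumed twice. Discarding the events that lie in no configuration gives the event structure of the specification. It is clearly effective, and we identify it with the specification.

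An agent is *present* after $C$ if it is initial or produced in $C$, and is not consumed in $C$. Its *past* is ${\downarrow}e$ if it was produced by $e$, and empty if it is initial.

**Example 2.2.** In $\tau.(\nu x)(x!.0\parallel a.x?_b.0\parallel x?_c.0)$ the action $b$ depends on $a$, the action $c$ is independent of $a$, and $b$ and $c$ exclude each other.

**Behavioural equivalence.** Let $\mathrm{vis}(C)$ be the labelled partial order of the *visible* events of $C$, that is, those not labelled $\tau$. Its isomorphism class is a *pomset trace*. The pomset traces of $E$ form its *pomset language*. This language is nonempty and prefix-closed, where a *prefix* is a down-closed subset. It is recursively enumerable (r.e.) if $E$ is effective.

The following equivalence combines branching bisimilarity [7] with history preservation [6]. We write $E\approx F$ if there is a set $R$ of triples $(C,D,\varphi)$, with $C$ and $D$ configurations of $E$ and $F$ and $\varphi:\mathrm{vis}(C)\to\mathrm{vis}(D)$ an isomorphism, that contains $(\emptyset,\emptyset,\emptyset)$ and satisfies the following condition and its symmetric counterpart. If $(C,D,\varphi)\in R$ and $C$ enables $e$, then $D$ extends by $\tau$-events to a configuration $D'$ with $(C,D',\varphi)\in R$ such that

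- either $\lambda(e)=\tau$ and $(C\cup\{e\},D',\varphi)\in R$,
- or $D'$ enables some $f$ with $\lambda(f)=\lambda(e)$ and $(C\cup\{e\},D'\cup\{f\},\varphi')\in R$ for some $\varphi'\supseteq\varphi$.

Our constructions establish a tighter relation.

**Definition 2.3.** $E$ *implements* $F$ if there is a partial map $h:E\rightharpoonup F$ with the properties below. Events outside its domain are called *auxiliary*.

- **(I1)** Auxiliary events are labelled $\tau$. For every other event $e$ we have $\lambda(h(e))=\lambda(e)$ and $h({\downarrow}e)={\downarrow}h(e)$.
- **(I2)** For every configuration $C$, the map $h$ is injective on $C$ and $h(C)$ is a configuration.
- **(I3)** If $h(C)$ enables $f$, then $C$ extends by auxiliary events to a configuration that enables some $e$ with $h(e)=f$.

**Proposition 2.4.** Implementation is transitive. If $E$ implements $F$, then $E\approx F$. If $E\approx F$, then $E$ and $F$ have the same pomset language.

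*Proof.* For transitivity, compose the maps and apply (I3) one event at a time. By (I1) and (I2), $h$ restricts to an isomorphism $\mathrm{vis}(C)\to\mathrm{vis}(h(C))$. By (I2) and (I3), the resulting triples witness $E\approx F$. Finally, by induction on its size, every configuration on either side occurs in a triple of any witnessing set. ∎

## 3 Expressiveness of Mobile Specifications

We proceed in two steps. In Sect. 3.1 we show that finite specifications implement certain infinite ones, which we call effective networks. In Sect. 3.2 we implement an arbitrary effective event structure by such a network.

### 3.1 Effective Networks

**Definition 3.1.** A *network* has natural numbers as states and channels, initial state $0$, and a set of *rules* $s\xrightarrow{\alpha}t\parallel u$, where $\alpha$ is $a$, $c!$ or $c?_a$. It is *effective* if its set of rules is r.e.

A network unfolds like a specification, each rule being a summand $\alpha.(t\parallel u)$ of the state $s$. We write $s\xrightarrow{\alpha}t$ if $u$ is a state $\mathit{nil}$ without rules.

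Let $N$ be an effective network. A rule has one of finitely many *kinds* $\kappa$, namely $a$, $!$ or $?_a$. Counter machines enumerate all r.e. relations [10]. So there is a nondeterministic machine with $k\ge3$ counters, initial state $q_0$ and a state $q_\kappa$ for every kind occurring in $N$, with the following property. From $(q_0;s,0,\dots,0)$ it can reach $q_\kappa$ with $c,t,u$ in its first three counters iff $N$ has a rule of kind $\kappa$ from $s$ to $t\parallel u$ with channel $c$. For local actions we take $c=0$.

Its instructions have the form $(q,\mathit{op},j,q')$, where $\mathit{op}\in\{\mathit{inc},\mathit{dec},\mathit{zero}\}$ is applied to counter $j$. The operation $\mathit{dec}$ is blocked on zero, and $\mathit{zero}$ is blocked on positive values.

**Numerals.** A *numeral* is a quadruple of names $\mathbf x=(\mathbf x^{\mathit{inc}},\mathbf x^{\mathit{dec}},\mathbf x^{\mathit{zero}},\mathbf x^{\mathit{ch}})$. The following equations generate numerals and supply disposable messages describing their arithmetic:
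$$\begin{aligned}
\mathit{Tab}(\mathbf x)&=\tau.(\nu\mathbf y)\big(\mathit{Tab}(\mathbf y)\parallel \mathit{Src}(\mathbf x^{\mathit{inc}},\mathbf y)\parallel \mathit{Src}(\mathbf y^{\mathit{dec}},\mathbf x)\big),\\
\mathit{Src}(x,\mathbf y)&=\tau.\big(\mathit{Src}(x,\mathbf y)\parallel \mathit{Msg}(x,\mathbf y)\big),\qquad \mathit{Msg}(x,\mathbf y)=x!\mathbf y.0.
\end{aligned}$$

**Threads.** An agent of $N$ is represented by a *thread*, which holds numerals for zero, for the state of the agent and for the counters. Write $\mathit{New}(\mathbf z,\mathbf s)$ for $T_{q_0}(\mathbf z,\mathbf s;\mathbf s,\mathbf z,\dots,\mathbf z)$, and define
$$\begin{aligned}
T_q(\mathbf z,\mathbf s;\mathbf r_1,\dots,\mathbf r_k)={}&\tau.\mathit{New}(\mathbf z,\mathbf s)\\
&+\sum_{(q,\mathit{op},j,q')}\mathbf r_j^{\mathit{op}}?\mathbf y.\,T_{q'}(\mathbf z,\mathbf s;\mathbf r_1,\dots,\mathbf r_{j-1},\mathbf y,\mathbf r_{j+1},\dots,\mathbf r_k)\\
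&+\big[\alpha_\kappa.\big(\mathit{New}(\mathbf z,\mathbf r_2)\parallel \mathit{New}(\mathbf z,\mathbf r_3)\big)\big]_{q=q_\kappa}.
\end{aligned}$$
The last summand is included only if $q=q_\kappa$, and $\alpha_\kappa$ is $a$, $\mathbf r_1^{\mathit{ch}}!$ or $\mathbf r_1^{\mathit{ch}}?_a$ according to $\kappa$. Thus a thread computes a rule and offers it, and it may start over at any time. Using silent loops to offer an r.e. set of alternatives is an idea from [2, 15]. The initial equation is
$$\mathit{Start}=\tau.(\nu\mathbf z)\big(\mathit{Tab}(\mathbf z)\parallel \mathit{Src}(\mathbf z^{\mathit{zero}},\mathbf z)\parallel \mathit{New}(\mathbf z,\mathbf z)\big).$$

**Lemma 3.2.** Every effective network is implemented by a mobile specification. If all its inputs have subscript $\tau$, then it is implemented by a π-specification.

*Proof.* Call an event *main* if it uses a summand $\alpha_\kappa$. All other events will be auxiliary.

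An agent in a state $\mathit{Tab}$, $\mathit{Src}$ or $\mathit{Msg}$ is produced by the first event or by a local action of a $\mathit{Tab}$ or $\mathit{Src}$ agent. Hence its past contains no main event.

The events consuming $\mathit{Tab}$ agents form a single chain, so there is one numeral $\mathbf n$ for every number $n$. The possible messages are $\mathbf{n+1}$ on $\mathbf n^{\mathit{inc}}$, $\mathbf{n-1}$ on $\mathbf n^{\mathit{dec}}$ for $n>0$, and $\mathbf 0$ on $\mathbf 0^{\mathit{zero}}$. Once $\mathbf n$ exists, auxiliary events can produce each message on its names at any time. So a thread with parameter $\mathbf s$ always holds a machine configuration reachable from $(q_0;s,0,\dots,0)$, and it can reach every such configuration by auxiliary events.

We define $h$ inductively on threads and main events.

- The first thread is mapped to the initial agent of $N$.
- An auxiliary event that consumes a thread consumes at most a message besides, and it produces one thread. The new thread gets the image of the old one.
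- A main event consumes one or two threads, each of which has computed a rule. If there are two, these rules are an output and an input on the same channel. We map the event to the event of $N$ formed by the images of the threads with these rules. We map the threads it produces to the corresponding agents produced by its image.

The following statements hold by induction on the size of a nonempty configuration $C$.

- **(a)** $h(C)$ is a configuration, $h$ is injective on $C$, and $h$ is a bijection from the threads present after $C$ to the agents present after $h(C)$.
- **(b)** The parameter $\mathbf s$ of a thread is the numeral of the state of its image, and $h$ maps the past of a thread onto the past of its image.

Indeed, an auxiliary event changes no image and adds no main event to the past of a thread. A main event consumes threads whose images are distinct and present after $h(C)$. So its image is well defined and enabled by $h(C)$, and pasts are united in the same way on both sides.

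Now (I1) follows from (b), and (I2) follows from (a). For (I3), take the threads that correspond to the agents consumed by the given event of $N$. Let them start over and compute the required rules. ∎

### 3.2 Simulation of Effective Event Structures

Let $E$ be an effective event structure. We build a network from three fragments, using distinct channels $d_e$ and $o_e$ for every $e\in\mathbb N$. States are coded as numbers in some effective way.

**Causality fragment.** Let $U_0,U_1,\dots$ be a computable list, without repetitions, of all finite subsets of $\mathbb N$. An agent $D_e$ announces, as often as desired, that $e$ has occurred. An agent $W_{U,V}$ waits for the events in $U$, of which those in $V$ are still outstanding.
$$L_n\xrightarrow{\tau}L_{n+1}\parallel W_{U_n,U_n},\qquad W_{U,V}\xrightarrow{d_e?}W_{U,V\setminus\{e\}}\quad(e\in V),$$
$$D_e\xrightarrow{\tau}D_e\parallel M_e,\qquad M_e\xrightarrow{d_e!}\mathit{nil}.$$

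**Conflict fragment.** The *arbiter* $A_S$ maintains a configuration $S$ of events that it has permitted. Whenever $S$ enables $e$, there are rules
$$A_S\xrightarrow{\tau}A_{S\cup\{e\}}\parallel O_e,\qquad A_{S\cup\{e\}}\xrightarrow{o_e?}A_S,\qquad O_e\xrightarrow{o_e!}\mathit{nil}.$$
The arbiter can remove $e$ from its configuration only by taking back the *offer* $O_e$.

**Firing fragment.** For every event $e$ there are rules
$$W_{\mathrm{cs}(e),\emptyset}\xrightarrow{\tau}W_{\mathrm{cs}(e),\emptyset}\parallel F_e,\qquad F_e\xrightarrow{o_e?_{\lambda(e)}}D_e.$$
An event that uses the last rule is a *firing* of $e$. The initial state has a single $\tau$-rule, leading to $L_0\parallel A_\emptyset$.

**Theorem 3.3.** Every effective event structure is implemented by a mobile specification.

*Proof.* The network above is effective. By Lemma 3.2 and transitivity, it suffices to show that it implements $E$. Let $h$ map the firings of $e$ to $e$, and leave it undefined elsewhere.

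*(I1).* Call the image under $h$ of the past of an agent its *record*. Induction over the rules gives the following records.

| State | $L_n,\ A_S,\ O_e$ | $W_{U,V}$ | $F_e$ | $D_e,\ M_e$ |
|---|---|---|---|---|
| Record | $\emptyset$ | $\bigcup_{e\in U\setminus V}{\downarrow}e$ | $\mathrm{cs}(e)$ | ${\downarrow}e$ |

In particular, the arbiter communicates only with offers, so its record stays empty. A firing $x$ of $e$ consumes an $F_e$ and an $O_e$, and hence $h({\downarrow}x)={\downarrow}e$.

*(I2).* After every nonempty configuration $C$ exactly one arbiter $A_S$ is present, and $S$ is a configuration of $E$. We claim that $h$ is injective on $C$, that $h(C)\subseteq S$, and that the offers present are exactly one $O_e$ for each $e\in S\setminus h(C)$.

Making an offer for $e$ preserves the claim because $e\notin S$. Withdrawing an offer and firing both consume an $O_e$, so that $e\in S\setminus h(C)$. The former removes $e$ from $S$ and the latter adds it to $h(C)$, and both preserve the claim. By (I1) the set $h(C)$ is down-closed. As a subset of $S$, it is therefore a configuration.

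*(I3).* Let $h(C)$ enable $f$. We may assume that $C$ is nonempty. Since $h(C)$ is down-closed, a maximal element of $S\setminus h(C)$ is maximal in $S$, and its offer can be withdrawn. Repeat this until $S=h(C)$, and then make an offer for $f$.

An agent $W_{\mathrm{cs}(f),V}$ is present or can be produced. For every $e\in V$ we have $e\in h(C)$, so an agent $D_e$ is present. Hence auxiliary events lead to $W_{\mathrm{cs}(f),\emptyset}$ and then produce $F_f$. Now a firing of $f$ is enabled. ∎

**Corollary 3.4.** Modulo $\approx$, the event structures of mobile specifications are exactly the effective event structures.

Our specifications diverge. This is unavoidable even for a very simple event structure, and even modulo pomset traces.

**Example 3.5.** Let $a,b,a',b'$ be distinct actions. Take events $a_1<a_2<\cdots$ and $b_1<b_2<\cdots$, and events $a_i'>a_i$ and $b_i'>b_i$, labelled accordingly. The configurations are the finite down-closed sets that contain no pair $a_i',b_i'$. We show that every mobile specification with this pomset language has an infinite run of $\tau$-events from the empty configuration.

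Suppose that it has none. Call an event *blank* if it is silent and has no visible cause. Every configuration enables finitely many events. So by König's lemma there are finitely many blank events, and finitely many agents whose past consists of blank events.

For $i\le n$, choose a configuration $C_i$ whose maximal events are visible and whose pomset is that of
$$\{a_j,b_j\mid j\le n\}\cup\{a_i'\}\cup\{b_j'\mid j\le n,\ j\ne i\}.$$
Call an event $e\in C_i$ *left* if ${\downarrow}e$ contains an $a$-event, and *right* if it contains a $b$-event. Every non-blank event is one of the two. None is both, since it lies at or below a visible event.

For large $n$ there are $i\ne j$ such that $C_i$ and $C_j$ have the same blank events, and their left events consume the same agents with a blank past. All other agents consumed by left events are produced by left events, and similarly on the right. So the blank and left events of $C_i$, together with the right events of $C_j$, form a configuration. It contains an $a'$-event and a $b'$-event with $i$ visible causes each, which is a contradiction.

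## 4 Universality

As in [3], a universal system should receive the description of the system to be simulated from a parallel component. We use the finite sequential process $\mathit{Code}_m(u,v)=u!.\cdots.u!.v!.0$, with $m$ outputs on $u$.

Let $N_0,N_1,\dots$ be a standard enumeration of the effective networks. Their disjoint union, with states $\langle i,s\rangle$, has an r.e. set of rules. Take the equations of Sect. 3.1 for this set, and replace $\mathit{Start}$ by
$$\begin{aligned}
\mathit{Univ}(u,v)&=\tau.(\nu\mathbf z)\big(\mathit{Tab}(\mathbf z)\parallel \mathit{Src}(\mathbf z^{\mathit{zero}},\mathbf z)\parallel \mathit{Load}(u,v,\mathbf z,\mathbf z)\big),\\
\mathit{Load}(u,v,\mathbf z,\mathbf s)&=u?.\,\mathbf s^{\mathit{inc}}?\mathbf y.\,\mathit{Load}(u,v,\mathbf z,\mathbf y)+v?.\,\mathit{New}(\mathbf z,\mathbf s).
\end{aligned}$$
This finite set of equations depends only on $\mathcal A$.

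**Theorem 4.1.** From an index of an effective event structure $E$ one can compute a number $m$ such that $\tau.(\nu u,v)(\mathit{Code}_m(u,v)\parallel\mathit{Univ}(u,v))$ implements $E$.

*Proof.* Compute an index $i$ of the network of Sect. 3.2, and let $m=\langle i,0\rangle$. The loading phase consists of auxiliary events that precede all main events. It can always be completed, and it ends with a single thread for the state $m$. From there on the proof of Lemma 3.2 applies, and it shows that $N_i$ is implemented. ∎

## 5 The π-Calculus

In a π-specification a visible event consumes a single agent. This restricts the conflicts that can be implemented, and we show that it is the only restriction.

**Definition 5.1.** An event structure is *local* if $\mathrm{cs}(e)=\mathrm{cs}(f)$ whenever a configuration $C$ enables both $e$ and $f$ but $C\cup\{e,f\}$ is not a configuration. It is *determinate* if distinct events differ in their labels or in their causes.

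For a set $H$ of events, write $H_U=\{e\in H\mid\mathrm{cs}(e)=U\}$.

**Lemma 5.2.** Let $H$ be a finite down-closed set in a local event structure. If $U\cup H_U$ is a configuration whenever $H_U\ne\emptyset$, then $H$ is a configuration.

*Proof.* Otherwise, take a minimal down-closed $G\subseteq H$ that is not a configuration. It has at least two maximal elements. Any two of them, $e$ and $f$, are enabled by $G\setminus\{e,f\}$. So all maximal elements have the same set $U$ of causes. Then $G\subseteq U\cup H_U$, and $G$ is a configuration after all. ∎

**Local arbiters.** Let $E$ be effective and local. We keep the causality fragment, with initial state $L_0$, and use one arbiter for every set of causes. For every configuration $U$ there is a rule $W_{U,\emptyset}\xrightarrow{\tau}A_{U,U}$. Whenever $S$ enables $e$ and $\mathrm{cs}(e)=U$, there are rules
$$A_{U,S}\xrightarrow{\tau}A_{U,S\cup\{e\}}\parallel O_e,\qquad A_{U,S\cup\{e\}}\xrightarrow{o_e?}A_{U,S},\qquad O_e\xrightarrow{o_e!}\mathit{nil},\qquad O_e\xrightarrow{\lambda(e)}D_e.$$
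A firing of $e$ is now a use of the last rule.

**Theorem 5.3.** Let $E$ be an effective event structure.

1. If $E$ is local, then it is implemented by a π-specification.
2. If $E$ has no $\tau$-events and is implemented by a π-specification, then it is local.
3. If $E$ has no $\tau$-events and is determinate, then $P\approx E$ for some π-specification $P$ iff $E$ is local.

*Proof.* (1) By Lemma 3.2 it suffices to treat the network above. Let $h$ map the firings of $e$ to $e$. The records are as before, except that $A_{U,S}$ has record $U$ and $O_e$ has record $\mathrm{cs}(e)$. This gives (I1).

Let $H=h(C)$. For each $U$ at most one arbiter $A_{U,S}$ is present, and $H_U=\emptyset$ if there is none. As in Theorem 3.3, $h$ is injective on $C$, we have $U\cup H_U\subseteq S$, and the outstanding offers of this arbiter are one for each element of $S\setminus(U\cup H_U)$. So $U\cup H_U$ is a configuration, and Lemma 5.2 gives (I2).

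For (I3), let $H$ enable $f$ and put $U=\mathrm{cs}(f)$. Produce the arbiter for $U$ if necessary, and withdraw all its offers, so that $S=U\cup H_U$. The set $S\cup\{f\}$ is a down-closed subset of $H\cup\{f\}$. Hence $f$ can be offered and fired.

(2) Let $C$ enable $e$ and $f$, and suppose that $\mathrm{cs}(e)\not\subseteq\mathrm{cs}(f)$. By repeated use of (I3), there is a configuration $D$ with $h(D)=C$ that enables an event $x$ with $h(x)=e$. By (I3) again, an extension of $D$ by auxiliary events enables an event $y$ with $h(y)=f$. Then $D'=D\cup{\downarrow}y$ is a configuration, and $h(D')=C\cup\{f\}$.

The event $x$ is visible, so it consumes a single agent, whose past is $\mathrm{cs}(x)$. If an event of ${\downarrow}y$ consumed this agent, we would have $\mathrm{cs}(x)\subseteq\mathrm{cs}(y)$, and so $\mathrm{cs}(e)\subseteq\mathrm{cs}(f)$. Hence the agent is present after $D'$. It follows that $D'\cup\{x\}$ is a configuration, and so is its image $C\cup\{e,f\}$. By symmetry, $E$ is local.

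(3) One direction follows from (1). For the other, let $R$ witness $P\approx E$. By determinacy and induction on the order, an isomorphism between down-closed subsets of $E$ is the identity. Every configuration $C$ of $P$ occurs in a triple $(C,D,\varphi)\in R$, and $\varphi(x)$ is therefore determined by $\mathrm{vis}({\downarrow}x)$. So the maps $\varphi$ combine into one map $h$ on the visible events of $P$. It satisfies (I1) and (I2), and the transfer condition for $R$ gives (I3). Now apply (2). ∎

Thus no π-specification is equivalent, modulo $\approx$, to the structure formed by the three visible events of Example 2.2. Modulo pomset traces the restriction disappears.

**Corollary 5.4.** The pomset languages of π-specifications are exactly the nonempty, prefix-closed, r.e. sets of finite pomsets over $\mathcal A$.

*Proof.* Given such a set $\{p_0,p_1,\dots\}$, put a new $\tau$-event below each $p_n$ and take the disjoint union. Let the configurations be the down-closed subsets of a single summand. This event structure is effective and has the given language. It is local, since two enabled events can be incompatible only if both are among the new minimal events. ∎

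## 6 Static Calculi

We now consider calculi without name passing. To treat them together, we allow all synchronisation operators over a finite alphabet $\Sigma\supseteq\mathcal A_\tau$, in the manner of [19]. *Terms* are given by
$$t::=1\ \mid\ a\ \mid\ t\cdot t\ \mid\ t\parallel_\gamma t\qquad\big(a\in\Sigma,\ \ \gamma\subseteq(\Sigma\cup\{*\})^2\times\Sigma\big).$$

A term denotes a set $[\![t]\!]$ of labelled partial orders. The term $1$ denotes the empty order, and $a$ denotes a single event. In $t\cdot u$, all events of an order in $[\![t]\!]$ are put below all events of an order in $[\![u]\!]$. An element of $[\![t\parallel_\gamma u]\!]$ is obtained from $p\in[\![t]\!]$ and $q\in[\![u]\!]$ as follows.

1. Choose a partial matching between $p$ and $q$, and merge each matched pair into one event.
2. Give every resulting event a label $c$ with $(a,b,c)\in\gamma$. Here $a$ and $b$ are its labels in $p$ and $q$, and $*$ stands for absence.
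3. Order the events by the transitive closure of the two orders, which is required to be antisymmetric.

**Definition 6.1.** A pomset language is *static over $\Sigma$* if it equals $\{\mathrm{vis}(p)\mid t\in\mathcal T,\ p\in[\![t]\!]\}$ for some set $\mathcal T$ of terms. The set $\mathcal T$ need not be r.e.

The parallel operators of CCS, CSP and ACP are instances of $\parallel_\gamma$. Restriction, renaming and hiding are instances of $t\parallel_\gamma1$. Consider a specification over $\Sigma$ built from these operators, prefixing, sequential composition, choice and recursion. In the usual causal semantics its language is static. The set $\mathcal T$ consists of the terms obtained by unfolding recursion finitely often, resolving the choices and omitting the parts not yet executed. The calculus of [3] is covered in particular.

### 6.1 Dimension Two

A finite partial order has *dimension at most $d$* if it is isomorphic to a subset of $\mathbb N^d$ with the componentwise order.

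**Theorem 6.2.** Every nonempty, prefix-closed, r.e. set $L$ of pomsets of dimension at most two is the pomset language of a finite CCS specification.

*Proof.* For $p\in L$ we can find by search an embedding in a finite square grid. Label the unused points $\tau$, and call the result the *matrix* of $p$. The visible parts of its down-closed subsets are exactly the prefixes of $p$.

Let $G(f)$ be a process that sends the matrix of an arbitrary $p\in L$ along $f$, column by column, with an end marker. Let $K(f,f',g)$ first receive a complete list of columns along $f$. It then forwards all but the first along $f'$, if there are any. Finally it sends the entries of the first column along $g$. Here $f$, $f'$ and $g$ are finite families of channels, one for each symbol.

Both processes are effective transition systems over a finite alphabet. By [3], every such system is branching bisimilar to an RTM, and hence to a finite specification in the calculus of that paper, which is expressible in CCS. We use only that these specifications have the stated traces. Consider $(\nu l,f)(G(f)\parallel \mathit{Left}(l)\parallel\mathit{Cols}(l,f))$, where
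$$\begin{aligned}
\mathit{Left}(l)&=l!.\mathit{Left}(l),\\
\mathit{Cols}(l,f)&=\tau.(\nu r,k,f',g)\big(K(f,f',g)\parallel \mathit{Col}(l,r,k,g)\parallel k!.0\parallel\mathit{Cols}(r,f')\big),\\
\mathit{Col}(l,r,k,g)&=\sum_{a\in\mathcal A_\tau}g_a?.\,l?.\,a.\,(\nu k')\big(\mathit{Col}(l,r,k',g)\parallel k?.r!.k'!.0\big).
\end{aligned}$$
No names are transmitted, so the parameters can be replaced by relabellings over a finite alphabet.

Call the $j$th execution of the prefix $a$ in column $i$ the *grid event* $(i,j)$. Two copies of $K$ communicate only before either has used $g$. So the communications that distribute the matrix have no grid events as causes. Afterwards a copy of $K$ communicates only with its own column, and it therefore contributes no new grid causes. The same holds for $\mathit{Left}$.

The event $(i,j)$ produces a messenger $k?.r!.k'!.0$, and the channels $k$ make the messengers of a column deliver in order. So the $j$th input on $l$ in column $i+1$ depends on $(i,j)$, on $(i+1,j-1)$ and on the previous delivery, and on no grid event beyond these and their causes. No column receives anything from its own messengers. By induction, the grid events are ordered componentwise.

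The grid events carry the labels of the chosen matrix, and the whole matrix can be executed. Hence the pomset language is $L$. ∎

### 6.2 Dimension Three

Fix a term $t$ and a derivation of some $p\in[\![t]\!]$, that is, a choice of all matchings and labels. Call the occurrences of actions in $t$ *atoms*. The events of $p$ are sets of atoms, and they partition the atoms.

Write $\alpha\prec\beta$ if the atom $\alpha$ lies in the left operand and $\beta$ in the right operand of some sequential composition. Write $e\to f$ if $\alpha\prec\beta$ for some $\alpha\in e$ and $\beta\in f$. By induction on $t$, the relation $\to$ is acyclic and the order of $p$ is its reflexive-transitive closure.

Fix also an occurrence of a subterm $u$. It divides each event $e$ into two *halves* $e^{\mathrm{in}}$ and $e^{\mathrm{out}}$, consisting of its atoms inside and outside $u$. If both are nonempty, $e$ is *crossing*. In that case $e^{\mathrm{in}}$ is an event of the derivation for $u$, and we call its label there the *inner label* of $e$.

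**Lemma 6.3 (Interchange).** Let $e$ and $f$ be incomparable crossing events with the same inner label. Replace them by $f^{\mathrm{in}}\cup e^{\mathrm{out}}$ and $e^{\mathrm{in}}\cup f^{\mathrm{out}}$, labelled as $e$ and $f$ respectively, and order the events by the new relation $\to$. The result is an element of $[\![t]\!]$ in which the two new events are incomparable.

*Proof.* In all matchings above $u$, exchange the roles of $e^{\mathrm{in}}$ and $f^{\mathrm{in}}$. Their labels are equal, so all conditions involving the relations $\gamma$ still hold.

Consider a nonempty $\to$-path from a new event to a new event, with no new event in its interior. It gives a nonempty path from $\{e,f\}$ to $\{e,f\}$ in $p$, which is impossible. So the new relation is acyclic, and the new events are incomparable. A cycle for a subterm would give a cycle for $t$, so all antisymmetry conditions hold as well. ∎

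For $v\in\mathbb N^3$ let $|v|$, the *rank* of $v$, be the sum of its coordinates. Let $Q_n=\{v\in\mathbb N^3\mid |v|\le n+1\}$, with all points labelled by one action.

**Theorem 6.4.** Let $m>24|\Sigma|$ and $n=2m$. Every static language over $\Sigma$ that contains $Q_n$ also contains a pomset that is not a prefix of $\mathbb N^3$.

*Proof.* Fix a derivation of $p\in[\![t]\!]$ with $t\in\mathcal T$ and $\mathrm{vis}(p)=Q_n$.

*Choice of a subterm.* For $0\le i,j<m$, let $x_{ij}=(i,j,n-i-j)$, and call $x_{ij}-(0,0,1)$ its *marker*. Choose a $\to$-path from the marker to $x_{ij}$. Its last step is witnessed by some $\alpha\prec\beta$, and we call the atom $\beta\in x_{ij}$ the *anchor* of $x_{ij}$.

By descending into the operand with more anchors, we find a subterm $u$ that contains between one third and two thirds of the $m^2$ anchors. Call a row or column of the array $(x_{ij})$ *mixed* if it has anchors both inside and outside $u$. If one row lies entirely inside and another entirely outside, then all columns are mixed. Otherwise one of the two sides contains no entire row. That side meets at least $m/3$ rows, and these are mixed.

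By symmetry we may therefore assume that at least $m/3$ rows are mixed. Keep those whose index $i$ lies in the most frequent residue class modulo 4. More than $2|\Sigma|$ rows remain.

In each remaining row $i$, choose neighbours $x_{ij}$ and $x_{i,j+1}$ with anchors on different sides, and call them the *sources* of the row. Their join $y_i=(i,j+1,n-i-j)$ has rank $n+1$. Let $I_i$ be the set of events $e$ of $p$ such that $x\le e\le y_i$ for a source $x$ of row $i$. A point of rank $n$ below $y_k$ has first coordinate $k$ or $k-1$. Hence

$$\text{for } i\ne k, \text{ there are no } e\in I_i \text{ and } f\in I_k \text{ with } e\le f. \tag{$*$}$$

*A crossing event in every row.* Form a directed graph on the nonempty halves. It has an edge from one half to another whenever they contain atoms $\alpha\prec\beta$. It also has *bridges*, in both directions, between the two halves of each crossing event. Paths in this graph correspond to the order of $p$.

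Let the *root* of row $i$ be $y_i^{\mathrm{out}}$ if this half is nonempty, and $y_i^{\mathrm{in}}$ otherwise. Take a simple path to the root from the half containing one anchor. Take another from the half containing the other anchor, and stop it where it first meets the former. This gives a tree directed towards the root, with two legs and a possibly empty stem. All its vertices are halves of events in $I_i$.

The legs start on different sides, so one of them has an edge that changes sides. This edge is a bridge. Indeed, suppose that it arose from $\alpha\prec\beta$ with exactly one of these atoms in $u$. The sequential composition responsible would contain all of $u$ in one operand. The outside atom would then be $\prec$-related to every atom of $u$, including the inside anchor of another row, contrary to $(*)$. Let $z_i\in I_i$ be the crossing event of this bridge.

*Interchange.* There are rows $i\ne k$ whose chosen bridges have the same direction and for which $z_i$ and $z_k$ have the same inner label. These events are incomparable by $(*)$. Let $p'\in[\![t]\!]$ be the result of Lemma 6.3. In the graph of halves, only the bridges of $z_i$ and $z_k$ change.

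Let $y$ be the event of $p'$ that contains the root of row $i$. It is visible, because labels follow the outside halves. The leg of row $i$ without the chosen bridge, followed by the stem, still leads to this root. The leg of row $k$ with the chosen bridge now crosses over into the tree of row $i$, so it leads to this root too. The paths from the markers to the anchors pass only through events strictly below the sources, and they are unaffected. So in $p'$ the event $y$ lies above a marker $b$ of row $i$ and a marker $b'$ of row $k$.

*The result is not a prefix of $\mathbb N^3$.* A visible event of rank less than $n$ is above neither $z_i$ nor $z_k$ in $p$. Hence its causes are the same in $p'$ as in $p$. So $b$ and $b'$ still have height $n-1$ in $\mathrm{vis}(p')$. Their first coordinates differ by at least 4, so their common lower bounds there have height at most $n-5$.

Next we bound the height of $y$. A $\to$-path in $p'$ contains at most one new event. If it contains none, then it has at most $n+2$ visible events. Otherwise, the part before the new event is a chain of $p$ strictly below $z_i$ or $z_k$, and its visible events have rank at most $n$. The part after the new event is a chain of $p$ strictly above $z_i$ or $z_k$, and its visible events have rank $n+1$. So the path has at most $(n+1)+1+1$ visible events, and $y$ has height at most $n+2$.

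Suppose that $\varphi$ is an isomorphism from $\mathrm{vis}(p')$ onto a down-closed subset of $\mathbb N^3$. In such a set, height equals rank, and the meet of two elements belongs to the set. Since $\varphi b\vee\varphi b'\le\varphi y$, we get
$$|\varphi b\wedge\varphi b'|=|\varphi b|+|\varphi b'|-|\varphi b\vee\varphi b'|\ \ge\ 2(n-1)-(n+2)=n-4.$$
This contradicts the bound $n-5$. ∎

The order $\mathbb N^3$, with all its finite down-closed sets as configurations, is an effective local event structure. Theorems 5.3 and 6.4 therefore give the separation.

**Corollary 6.5.** There is a π-specification with a single visible action whose pomset language is not static over any finite alphabet. In particular, no mapping from π-specifications to specifications in CCS, CSP or ACP over finite alphabets preserves pomset traces.

**Corollary 6.6.** Finite CCS specifications define all nonempty, prefix-closed, r.e. pomset languages of dimension at most $d$ iff $d\le2$.

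Theorem 6.4 also excludes a counterpart of Theorem 4.1 for these calculi. A fixed alphabet does not even suffice for the prefixes of all the individual finite pomsets $Q_n$.

## 7 Concluding Remarks

Two features together give universality for event structures: the passing of names and the observability of communication. Without the first, the order $\mathbb N^3$ cannot be generated. Without the second, non-local conflicts cannot be implemented. Neither limitation can be seen in transition systems modulo branching bisimilarity.

**Finite descriptions of event structures.** Nielsen, Plotkin and Winskel [11] represent prime event structures by occurrence nets, which are in general infinite. Thiagarajan [17] conjectured that the regular event structures are those of finite safe nets, and Chalopin and Chepoi [4] refuted this. Theorem 3.3 concerns the effective level of the same question. It shows that, with silent events and name passing, effectiveness is the only condition for a finite description. The interleaving predecessors of our theorem are in [2, 3, 8, 15]; see also [18].

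**Expressiveness of process calculi.** Palamidessi [13] separates the π-calculus from CCS for translations that respect parallel composition and symmetry. Van Glabbeek [5] translates the π-calculus compositionally into a variant of CCS with observable communication and infinitely many actions. Corollary 6.5 restricts the alphabet and requires causality to be preserved, but it places no condition on the form of the translation. We are not aware of an earlier separation of this kind. Lemma 6.3 is named after the cut-and-paste lemma for context-free languages [12].

That certain conflicts cannot be distributed without adding causal dependencies was shown for Petri nets by Schicke, Peters and Goltz [16]. Theorem 5.3(2) is an obstruction of the same nature. Part (1) shows that for the π-calculus there is no other.

**Open questions.** Our results concern closed systems observed through a finite set of actions, and it would be interesting to extend them to environments that exchange names with the system. In view of Example 3.5, one may also ask which event structures can be implemented without divergence. Finally, we have located the boundary for static calculi in terms of dimension, but we have no intrinsic description of all their pomset languages.
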